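\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\e}{\epsilon}
\newcommand{\cur}[1]{[\![#1]\!]}

\begin{document}

\title{Hopf links and the genus of area minimizing surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact, orientable, strictly mean convex $3$-manifold, and let $g\ge0$. Bourni and Coskunuzer proved that, among the nullhomologous simple closed curves in $\partial M$, those whose absolutely area minimizing surfaces all have genus at least $g$ form an open dense set in the $\mathcal C^0$ topology. We give a short proof which uses no bridge principle, no curvature estimates and no boundary regularity. The main point is that, after two thin bands are attached to a curve, every minimizer separates the components of a small Hopf link, and so has a handle there.
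\end{abstract}

\maketitle

\section{Introduction}

In the oriented Plateau problem, one minimizes area among oriented surfaces of arbitrary genus with a given boundary. Solutions exist by the work of Federer and Fleming \cite{FF}, and in a $3$-manifold they are smooth and embedded in the interior \cite{ASS}. Their topology can be complicated. Fleming \cite{Fl} found a rectifiable curve for which the solution has infinite genus, and Almgren and Thurston \cite{AT} found unknotted curves which bound only surfaces of large genus in their convex hulls. Anderson \cite{An} and Hass \cite{Has} constructed curves at infinity in hyperbolic space whose minimizers must have positive genus.

Bourni and Coskunuzer \cite{BC} showed that large genus is typical. Let $M$ be a compact, orientable, strictly mean convex $3$-manifold. Write $\A$ for the space of simple closed curves in $\partial M$ which are nullhomologous in $M$, with the $\mathcal C^0$ topology, and $\A_g$ for the set of those curves whose absolutely area minimizing surfaces all have genus at least $g$. Their main theorem states that \emph{$\A_g$ is open and dense in $\A$ for every $g\ge 0$}.

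Their proof of density adds one handle at a time, by attaching first a bridge and then a much thinner bridge across it. After each step they determine the topology of the minimizers, using curvature estimates, boundary regularity, strict stability of subsurfaces, and White's bridge principle \cite{Wh1}. Haciyusufoglu \cite{Hac} later followed the same plan in hyperbolic space, using generic uniqueness of minimizers and the bridge principle of Mart\'in and White \cite{MW}.

In this paper, we prove the theorem without determining the topology of any minimizer. For density (Theorem \ref{dense}), we attach two interlaced thin bands to the curve, one on each side. A minimizer for the new curve stays near the bands and a minimizer for the old curve. This leaves room for two loops, each of which runs along one band and passes beneath the other. The loops form a Hopf link and lie on opposite sides of the surface, which forces a handle (Lemma \ref{hopf}). All $g$ handles are obtained at once. For openness (Lemma \ref{open}), we detect genus by integrating products of $1$-forms, so that smooth convergence is not needed.

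Several of the ingredients are not new. Our modification of the curve is a variant of the horn surgery of \cite{BC}. The two lemmas of Section 2 are standard arguments, included for completeness: the first uses the barrier of \cite{Wh2}, and versions of the second appear in \cite{BC}. The relation between the genus of a surface and the linking of loops on its two sides is classical Alexander duality. Deducing genus from the position of a minimal surface is in the spirit of \cite{AT,An}, and Hopf links have recently been used to study genus in min-max theory \cite{CLW}. Our contribution is the observation that a local linking argument replaces the bridge principle in this theorem.

\section{Preliminaries}

We first fix the definitions and state the classical results that we use.

\begin{defn}
A compact $3$-manifold $M$, contained in a Riemannian $3$-manifold $N$, is \emph{strictly mean convex} if $\partial M$ is piecewise smooth and each closed face $F$ of $\partial M$ has the following two properties. Its mean curvature with respect to the inward normal is positive, and it lies in the interior of a smooth embedded surface $F'\subset N$ with $F'\cap M=F$.
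\end{defn}

\noindent\textbf{Convention:} From now on $M$ is compact, oriented and strictly mean convex, and $M^\circ=M\setminus\partial M$. We write $\mass(T)$ for the mass of a current $T$ and $\|T\|$ for its mass measure. The current defined by a set or a function $f$ on an oriented manifold is $\cur f$.

\begin{thm}[{\cite{FF,ASS}; see \cite[\S\S17, 27, 37]{Si}}]\label{gmt}\
\begin{itemize}
\item[(i)] A sequence of integral currents in $M$ with fixed boundary and bounded mass has a subsequence converging weakly to an integral current. The mass in any open set is lower semicontinuous under weak convergence of currents.
\item[(ii)] A locally integral $2$-cycle which minimizes mass in an open set $U\subset N$ is a smooth, oriented, embedded minimal surface, closed in $U$, with locally constant positive multiplicity.
\item[(iii)] There are $\kappa,r_0>0$ such that, for $x\in M$ and $r<r_0$, a minimal surface without boundary which contains $x$ and is closed in the open ball $B_r(x)\subset N$ has area at least $\kappa r^2$.
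\item[(iv)] In an open set $B\subset N$ homeomorphic to $\R^3$, a locally integral $2$-cycle $S$ equals $\partial\cur u$ for an integer-valued $u\in BV_{\rm loc}(B)$, unique up to a constant. Moreover $\|S\|=|Du|$, so $u$ is locally constant off $\spt S$.
\end{itemize}
\end{thm}

\begin{defn}
The $\mathcal C^0$ distance between $\Gamma,\Gamma'\in\A$ is the infimum of $\max_{t}\dist(\phi(t),\phi'(t))$ over homeomorphisms $\phi:S^1\to\Gamma$ and $\phi':S^1\to\Gamma'$.
\end{defn}

Simple closed curves in a surface are tame \cite[Appendix]{Ep}. In particular, piecewise smooth curves are dense in $\A$, and each $\Gamma\in\A$ is a \emph{core} of a closed annulus $A\subset\partial M$ with piecewise smooth boundary. By this we mean that $\Gamma$ lies in the interior of $A$ and separates its two boundary circles.

Since curves in $\A$ need not be rectifiable, we say precisely what it means to span them. Let $\gamma$ be a boundary circle of $A$, and let $\Omega\subset A$ be the open region between $\gamma$ and $\Gamma$. Orient $A$, and give $\gamma$ the opposite of its boundary orientation. Let $\cS$ be the set of integral currents in $M$ with boundary $\cur\gamma$. It is nonempty because $\gamma$ is nullhomologous. If $\Gamma$ is rectifiable, then $\partial\cur\Omega=\cur\Gamma-\cur\gamma$, so the integral currents bounded by $\Gamma$ are exactly the currents $S+\cur\Omega$ with $S\in\cS$. This description makes sense for every $\Gamma$.

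\begin{defn}\label{min}
A \emph{weight} for $\Gamma$ is a measurable function $f$ on $A$ with $1_\Omega\le f\le 1_{\Omega\cup\Gamma}$. A \emph{minimizer} for $\Gamma$ is a current $T=S+\cur f$, where $S\in\cS$ and $f$ is a weight, such that
\[
\mass(T)\le\mass(S'+\cur f)\qquad\text{for all }S'\in\cS.
\]
We then call $\Sigma=\spt T\setminus\Gamma$ an \emph{absolutely area minimizing surface} bounded by $\Gamma$.
\end{defn}

Minimizers exist by Theorem \ref{gmt}(i). Up to sign they do not depend on $A$ or $\gamma$. Indeed, shrinking $A$ transfers an integral current from $\cur f$ to $S$, and the identity $S+\cur f=(S+\cur A)-\cur{1-f}$ exchanges the boundary circles.

\begin{rmk}
If $\Gamma$ has zero area, then $\cur f=\cur\Omega$, and these are the usual mass minimizing currents, as in \cite{BC}. Weights matter only for curves of positive area. Such a curve does not determine a single boundary current: approximating it from its two sides gives $f=1_\Omega$ and $f=1_{\Omega\cup\Gamma}$. This case is not discussed in \cite{BC}, where the area between nearby curves is taken to be small. We include it by admitting every weight.
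\end{rmk}

A minimizer $T$ is a locally integral cycle in $N\setminus\Gamma$, and $\mass(T)\le\mass(T+Z)$ for every integral cycle $Z$ in $M$.

\begin{lem}[Maximum principle]\label{max}
If $T$ is a minimizer for $\Gamma$, then $\spt T\cap\partial M\subset\Gamma$.
\end{lem}

\begin{proof}
Let $p\notin\Gamma$ lie in a face $F$. Take a small open neighborhood $B\subset N\setminus\Gamma$ of $p$ such that $(B,B\cap M)$ is homeomorphic to $(\R^3,\{z\ge0\})$. The connected set $B\cap M^\circ$ misses $F'$, so we can choose the signed distance $\rho$ to $F'$ to be nonpositive on $B\cap M$. Put
\[
h=\rho-\dist(p,\cdot)^4,\qquad X=\nabla h/|\nabla h|.
\]
At $p$, $\Div X$ is the mean curvature of $F$. Hence $\Div X>0$ on $B$ if $B$ is small.

Write $T=\partial\cur u$ in $B$, with $u=0$ on the connected set $B\setminus M$. For small $t>0$, the neighborhood $L=\{h>-t\}$ of $p$ meets $M$ in a relatively compact subset of $B$. For almost every such $t$, comparison with $T-\partial\cur{u1_L}$ gives $|Du|(L)\le\int_{\{h=-t\}}|u|$. The outward normal of $L$ is $-X$, so the divergence theorem yields
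\[
\int_L|u|\Div X=-\int_LX\cdot D|u|-\int_{\{h=-t\}}|u|\le0.
\]
Thus $u=0$ on $L$, and $p\notin\spt T$.
\end{proof}

By Lemma \ref{max} and Theorem \ref{gmt}(ii), $\Sigma$ is a smooth, oriented, embedded minimal surface in $M^\circ$, and it is closed in $N\setminus\Gamma$. Its genus is the supremum, possibly infinite, of the genera of its compact subsurfaces. Equivalently, $2\genus(\Sigma)$ is the rank of the intersection form on $H_1(\Sigma;\R)$. By Poincar\'e duality, it is also the rank of the pairing
\begin{equation}\label{pairing}
(\theta,\theta')\longmapsto T(\theta\wedge\theta')
\end{equation}
on closed, compactly supported $1$-forms on $\Sigma$. The multiplicity of $T$ is a positive constant on each component of $\Sigma$, so it does not affect this rank.

\begin{lem}[Compactness]\label{cpt}
Let $\Gamma,\Gamma_i\in\A$ be cores of $A$, and let $T_i=S_i+\cur{f_i}$ be minimizers for $\Gamma_i$. Suppose that $f_i\to1_\Omega$ almost everywhere on $A\setminus\Gamma$. Then, after passing to a subsequence:
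\begin{itemize}
\item[(a)] $T_i$ converges weakly to a minimizer $T$ for $\Gamma$;
\item[(b)] if $K\subset M\setminus\spt T$ is compact and $\liminf\dist(K,\Gamma_i)>0$, then $K$ misses $\spt T_i$ for large $i$.
\end{itemize}
\end{lem}

\begin{proof}
Comparison with a fixed element of $\cS$ bounds $\mass(S_i)$. So along a subsequence $S_i\to S\in\cS$, and $f_i$ converges weak-$*$ in $L^\infty(A)$ to a weight $f$ for $\Gamma$. Then $T_i\to T:=S+\cur f$.

Let $S'\in\cS$, and let $s$ be its signed multiplicity on $A$. Since $s$ is integer-valued and $0\le f_i\le1$, we have $|s+f_i|=|s|+\sigma f_i$, where $\sigma=1$ on $\{s\ge0\}$ and $\sigma=-1$ elsewhere. Hence
\[
\mass(S'+\cur{f_i})=\mass(S')+\int_A\sigma f_i\ \longrightarrow\ \mass(S'+\cur f),
\]
and therefore
\[
\mass(T)\le\liminf\mass(T_i)\le\limsup\mass(T_i)\le\mass(S'+\cur f).
\]
This proves (a). Taking $S'=S$ shows that $\mass(T_i)\to\mass(T)$.

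For (b), choose $0<r<r_0$ so that the closed $r$-neighborhood $K_r$ of $K$ misses $\spt T$, and misses $\Gamma_i$ for large $i$. Convergence of the total masses and lower semicontinuity on $N\setminus K_r$ give $\|T_i\|(K_r)\to0$. On the other hand, a point of $K\cap\spt T_i$ would give $\|T_i\|(K_r)\ge\kappa r^2$ by Theorem \ref{gmt}(iii).
\end{proof}

\section{Curves in $\partial M$ whose minimizers have large genus}

In this section we prove that $\A_g$ is open and dense. As $\A_0=\A$, we assume in the proofs that $g\ge1$. We write $\Sigma$ and $\Sigma_i$ for the surfaces of minimizers $T$ and $T_i$.

\begin{lem}\label{open}
The set $\A_g$ is open in $\A$ for every $g\ge0$.
\end{lem}

\begin{proof}
Suppose that $\Gamma_i\to\Gamma\in\A_g$, and that each $\Gamma_i$ has a minimizer $T_i$ with $\genus(\Sigma_i)<g$. Fix an annulus $A$ with core $\Gamma$. For large $i$, the curve $\Gamma_i$ is homotopic to $\Gamma$ in the interior of $A$, so it is also a core, and we can write $T_i=S_i+\cur{f_i}$. Any $x\in A\setminus\Gamma$ is joined to $\partial A$ by a path in $A\setminus\Gamma$. For large $i$ this path misses $\Gamma_i$, and then $f_i(x)=1_\Omega(x)$. So Lemma \ref{cpt} applies, and we may assume that $T_i\to T$, a minimizer for $\Gamma$.

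Since $\genus(\Sigma)\ge g$, there are closed, compactly supported $1$-forms $\theta_1,\dots,\theta_{2g}$ on $\Sigma$ for which the matrix $\big(T(\theta_j\wedge\theta_k)\big)$ is invertible. Pull them back to a thin tubular neighborhood of $\Sigma$ and cut them off in the normal direction. This extends them to compactly supported forms $\omega_j$ on $M^\circ$ which are closed near $\Sigma$.

Thus $K=\bigcup_j\spt d\omega_j$ is a compact subset of $M^\circ\setminus\Sigma$. By Lemma \ref{cpt}(b), it misses $\Sigma_i$ for large $i$, so the $\omega_j$ restrict to closed, compactly supported forms on $\Sigma_i$. By weak convergence, the matrix $\big(T_i(\omega_j\wedge\omega_k)\big)$ is invertible for large $i$. The pairing \eqref{pairing} for $\Sigma_i$ then has rank at least $2g$, a contradiction.
\end{proof}

\subsection{Hopf links and handles}

A \emph{Hopf link} in $\R^3$ is a pair of smooth circles having a diagram with exactly two crossings, each circle passing over the other once. Its components bound embedded disks which meet transversally along a single arc, running from one component to the other. For two linked round circles these are the flat disks, and the general case follows by an ambient isotopy.

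\begin{lem}\label{hopf}
Let $Y$ be a smooth embedded surface without boundary which is a closed subset of $\R^3$. Suppose that the two circles of a Hopf link lie in different components of $\R^3\setminus Y$. Then $Y$ contains two closed curves with odd intersection number.
\end{lem}

\begin{proof}
Let $D_1,D_2$ be disks as above, meeting in the arc $c$. Let $U$ be the component of $\R^3\setminus Y$ containing $\partial D_1$. Each component of $Y$ separates $\R^3$, so $\partial U$ is a union of components of $Y$, with $U$ on exactly one side of each. After a small translation of $D_1\cup D_2$, the surface $\partial U$ is transverse to $D_1$, $D_2$ and $c$.

Since $\partial U$ misses the link, $\partial U\cap D_1$ and $\partial U\cap D_2$ are finite unions of circles in $Y$. These two families meet exactly in $\partial U\cap c$, and they cross transversally there. The number of crossings is odd, because $c$ starts in $U$ and ends outside $\overline U$. Hence some circle of the first family crosses some circle of the second an odd number of times.
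\end{proof}

\subsection{Interlaced bands and density}

We describe the modification of the curve in the $(x,y)$-plane, where $\Gamma$ is the $x$-axis and $\Omega=\{y>0\}$. Let $a$ and $b$ be the circles of radius $2$ centered at $(-1,0)$ and $(1,0)$. They cross at $p=(0,\sqrt3)$ and $q=(0,-\sqrt3)$. For $0<\e<1$, add to $\Omega$ a band along the lower half of $a$, and remove a band along the upper half of $b$:
\[
\Omega_\e=\big(\Omega\cup\{y\le0,\ \dist(\cdot,a)<\e\}\big)\setminus\{y\ge0,\ \dist(\cdot,b)\le\e\}.
\]
Here distances are Euclidean (see Figure \ref{fig}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\def\curve{(-4.6,0)--(-3.25,0) arc(180:360:2.25)--(2.75,0) arc(0:180:1.75)--(0.75,0) arc(0:-180:1.75)--(-1.25,0) arc(180:0:2.25)--(4.6,0)}
\fill[gray!20] \curve--(4.6,2.8)--(-4.6,2.8)--cycle;
\draw[thick] \curve;
\draw[dashed] (-1,0) circle (2);
\draw[dashed] (1,0) circle (2);
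\fill (0,1.732) circle (2pt);
\fill (0,-1.732) circle (2pt);
\node at (-0.1,2.35) {$p$};
\node at (0.1,-2.35) {$q$};
\node at (-2.7,1.6) {$a$};
\node at (2.7,-1.6) {$b$};
\node at (3.9,2.2) {$\Omega_\e$};
\node at (4.2,-0.35) {$\Gamma_\e$};
\end{tikzpicture}
\caption{The two bands. The circle $a$ will be pushed into $M$ near $p$, and the circle $b$ near $q$.}\label{fig}
\end{figure}

The boundary $\Gamma_\e$ of $\Omega_\e$ is a single simple curve. It arrives along the $x$-axis from the left, follows the route
\begin{multline*}
(-3-\e)\smile(1+\e)\to(3-\e)\frown(-1+\e)\\
\to(1-\e)\smile(-3+\e)\to(-1-\e)\frown(3+\e),
\end{multline*}
and leaves along the axis to the right. The numbers are points of the axis, and $\smile$, $\frown$, $\to$ denote lower semicircles, upper semicircles and segments. From the definition of $\Omega_\e$ we also have:
\begin{itemize}
\item[$(*)$] If $a'\subset a\setminus\{p\}$ and $b'\subset b\setminus\{q\}$ are closed arcs, then $a'\subset\Omega_\e$ and $b'\cap\overline{\Omega_\e}=\emptyset$ for all small $\e$.
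\end{itemize}

\begin{thm}\label{dense}
The set $\A_g$ is dense in $\A$ for every $g\ge0$.
\end{thm}

\begin{proof}
It is enough to approximate a piecewise smooth $\Gamma\in\A$. After a small perturbation, $\Gamma$ has a smooth subarc in the interior of a face. Choose $A$, $\gamma$ and $\Omega$ as in Section 2, and let $\eta>0$. Along that subarc, take disjoint open sets $B_1,\dots,B_g\subset N\setminus\partial A$ of diameter less than $\eta$, each with smooth coordinates $(x,y,z)$ onto $\R^3$ in which
\[
M=\{z\ge0\},\qquad\Gamma=\{y=z=0\},\qquad\Omega=\{y>0,\ z=0\}.
\]
Perform the modification above in every $B_j$, with the same $\e$, and again denote the results by $\Gamma_\e$ and $\Omega_\e$. In each $B_j$ we have replaced a subarc of $\Gamma$ by another arc with the same endpoints. So $\Gamma_\e\in\A$ is a core of $A$ within distance $\eta$ of $\Gamma$. We claim that $\Gamma_\e\in\A_g$ for all small $\e$.

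If not, there are $\e_i\to0$ and minimizers $T_i=S_i+\cur{\Omega_{\e_i}}$ for $\Gamma_{\e_i}$ with $\genus(\Sigma_i)<g$. Since $1_{\Omega_{\e_i}}\to1_\Omega$ almost everywhere, Lemma \ref{cpt} applies, and we may assume that $T_i\to T$, a minimizer for $\Gamma$. We fix $j$ and work in the coordinates of $B_j$.

\smallskip
\emph{Step 1: $\Sigma_i$ misses a Hopf link.} By Lemma \ref{max}, small balls about $p$ and $q$ miss $\spt T$. Within these balls, push a short arc of $a$ around $p$, and a short arc of $b$ around $q$, vertically into $\{z>0\}$, keeping their endpoints fixed. This gives disjoint smooth circles $\hat a$ and $\hat b$. Let $K$ be the union of the two closed pushed arcs, and let $a'\subset a$ and $b'\subset b$ be the closed arcs which were not moved.

The set $K$ misses $\spt T$. It also misses $\Gamma$, the lower half of $a$ and the upper half of $b$, so it stays a definite distance from $\Gamma_{\e_i}$ for large $i$. By Lemma \ref{cpt}(b), $K$ misses $\spt T_i$ for large $i$. By $(*)$ and Lemma \ref{max}, so do $a'$ and $b'$.

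Fix such an $i$. As $\hat a\cup\hat b$ is compact and misses $\spt T_i$, so does its translate $\hat a_t\cup\hat b_t$ by $(0,0,t)$, for small $t>0$. This translate is a Hopf link in $V=\{z>0\}\cong\R^3$. Indeed, its vertical projection has only the crossings $p$ and $q$, with $\hat a_t$ higher at $p$ and $\hat b_t$ higher at $q$.

\smallskip
\emph{Step 2: $\Sigma_i$ separates the link.} The current $S_i=T_i-\cur{\Omega_{\e_i}}$ has boundary $\cur\gamma$, so it is a cycle in $B_j$. Write $S_i=\partial\cur u$ there, with $u=0$ on $\{z<0\}$. Near $b'$ we have $S_i=0$, so $u=0$ just above $b'$. Near $a'$ we have $S_i=-\cur A$, so $u=\pm1$ just above $a'$. Since $u$ is locally constant on $V\setminus\Sigma_i$, the circles $\hat a_t$ and $\hat b_t$ lie in different components of $V\setminus\Sigma_i$ for small $t$.

\smallskip
Now apply Lemma \ref{hopf} to $\Sigma_i\cap V$. For large $i$, it gives a pair of closed curves with odd intersection number in each of the $g$ disjoint sets $\Sigma_i\cap B_j$. The intersection matrix of these $2g$ curves is block diagonal with invertible blocks. Hence $\genus(\Sigma_i)\ge g$, a contradiction.
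\end{proof}

\section{Final Remarks}

The proof of Theorem \ref{dense} also locates the handles: for small $\e$, every minimizer for $\Gamma_\e$ has positive genus inside each $B_j$. Because the argument takes place in these balls, it does not matter whether $\Gamma$ separates $\partial M$, whether $H_2(M)$ vanishes, or whether the minimizer is unique.

Strict mean convexity enters only through Lemma \ref{max}, which provides the room to pass beneath the bands. It cannot be weakened to mean convexity, as is explained in \cite{BC}.

Finally, linking bounds the genus only from below, which is all that openness and density require. Bourni and Coskunuzer also construct curves whose minimum genus is exactly $g$. That separate result needs an upper bound, which their bridge principle supplies, and we have not reproved it here.

\end{document}
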